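\documentclass{article}
\usepackage[a4paper,totalwidth=15cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\Asc{\mathscr{A}}
\def\Csc{\mathscr{C}}
\def\Dsc{\mathscr{D}}
\def\Gsc{\mathscr{G}}
\def\wV{\widetilde{V}}
\def\eps{\varepsilon}
\def\G{\mathsf{G}}
\def\Db{\mathbf{D}^{\mathrm{b}}}
\def\IGr{\operatorname{\mathsf{IGr}}}
\def\Sp{\operatorname{\mathsf{Sp}}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\Cone{\operatorname{Cone}}
\def\rH{\operatorname{H}}

\title{Tilting bundles on odd isotropic Grassmannians}
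\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a tilting bundle on every odd isotropic Grassmannian $\IGr(k,2n+1)$ and, more generally, on every odd symplectic flag variety. For Grassmannians, its endomorphism algebra has the smallest possible global dimension, namely the dimension of the variety. The proof is uniform in $k$ and $n$. It uses Demazure functors in which one $\mathbb{P}^1$-bundle is replaced by a blowup.
\end{abstract}

\tableofcontents

\section{Introduction}

A vector bundle $\cT$ on a smooth complex projective variety $X$ is \emph{tilting} if it generates the derived category $\Db(X)$ and $\Ext^{>0}(\cT,\cT)=0$. Such a bundle identifies $\Db(X)$ with the derived category of the finite-dimensional algebra $\End(\cT)$. The first examples are due to Beilinson \cite{Bei} and Kapranov \cite{Kap}, and most later work has dealt with homogeneous spaces and with exceptional collections. Guseva and Novikov \cite{GN} proved that the collections of Kuznetsov and Polishchuk \cite{KP} on $\IGr(k,2n)$ are full. Samokhin and van der Kallen \cite{SvdK} constructed full exceptional collections on all $\G/\mathsf{P}$. A full exceptional collection describes $\Db(X)$ only through a differential graded algebra, and does not by itself provide a tilting bundle.

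Among the closest relatives of homogeneous spaces are the \emph{odd isotropic Grassmannians}. Let $V$ be a vector space of dimension $2n+1\geq3$ with a skew-symmetric form of rank $2n$. The isotropic $k$-subspaces of $V$ form a smooth Fano variety $\IGr(k,2n+1)$, which is not homogeneous for $2\leq k\leq n$. The varieties of isotropic flags of a given type in $V$ are called \emph{odd symplectic flag varieties} \cite{Mih}. The Grassmannians form the largest series in Pasquier's list of nonhomogeneous smooth horospherical varieties of Picard rank one \cite{Pas}. They have served as a test case for the conjectures of Dubrovin \cite{Dub} and Kuznetsov--Smirnov \cite{KS}; see \cite{GPPS}. The basic expectation is recorded in Fonarev's survey.

\begin{conj}[\cite{Fon2}]\label{conj}
Every odd symplectic flag variety has a full exceptional collection.
\end{conj}

To our knowledge, the literature describes the derived category of a nonhomogeneous odd isotropic Grassmannian in the following cases, each time by a rectangular Lefschetz collection:
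\begin{itemize}
\item $\IGr(2,2n+1)$, by Kuznetsov \cite{Kuz} and Pech \cite{Pech};
\item $\IGr(3,7)$, by Fonarev \cite{Fon1};
\item $\IGr(3,9)$, by Cattani \cite{Cat}.
\end{itemize}

In this work we construct tilting bundles for all $k$ and $n$. Let $\cU$ be the tautological subbundle on $\IGr(k,2n+1)$ and let $\cO(1)=\det\cU^*$. We write $\Sigma^\gamma$ for the Schur functor of a Young diagram $\gamma$.

\begin{theorem}\label{thm:main}
Let $1\leq k\leq n$ and $X=\IGr(k,2n+1)$. There is a vector bundle $\cT$ that generates $\Db(X)$ and satisfies
\[
\Ext^{>0}(\cT,\cT\otimes\Sigma^\gamma\cU^*)=0\quad\text{for every Young diagram }\gamma .
\]
In particular, $\cT$ is tilting and $\Db(X)\cong\Db(\operatorname{mod}\End(\cT))$. The global dimension of $\End(\cT)$ equals $\dim X$.
\end{theorem}

No tilting bundle can give a smaller global dimension, because $\Ext^{\dim X}(\cO_x,\cO_x)\neq0$ for $x\in X$. Taking rectangular diagrams, we also see that $\cT$ stays tilting after pullback to the total space of $\cO(-1)$ or of $\omega_X$. The existence statement holds for flags of any type.

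\begin{theorem}\label{thm:flags}
Every odd symplectic flag variety has a tilting bundle.
\end{theorem}

The objects used in the proof also give a short argument for Conjecture~\ref{conj}, which we include in Appendix~\ref{app}. We do not prove that the summands of $\cT$ form an exceptional collection, nor that the collection of the appendix consists of vector bundles or has Lefschetz form. In these respects the three results listed above say more about their special cases. The other series of \cite{Pas} and the quantum side of Dubrovin's conjecture are not treated here.

We now outline the proof. Write $V=v^\perp$ for a vector $v$ in a symplectic space $\wV$ of dimension $2m=2n+2$. Letting $v$ vary restores the action of the reductive group $\G=\Sp(\wV)$. For complete flags, the total space $Y$ of the resulting family has $m$ elementary contractions. Of these, $m-1$ are $\mathbb{P}^1$-bundles and one is a blowup. We show that the associated projectors nevertheless satisfy the braid relations of the Weyl group of $\G$. Applied to dominant line bundles, they produce an infinite exceptional collection of complexes $P(\nu)$, $\nu\in\mathbb{Z}^m$, in the equivariant derived category. The key point is that the class $\Asc$ of extensions of the objects $P(\nu)[j]$, $j\geq0$, and their summands is stable under tensor product with representations of $\G$. This turns equivariant vanishing into ordinary vanishing. Universal extensions of the $P(\nu)$ are then forced to be vector bundles without higher $\Ext$-groups, and we restrict them to the fibre over $v$.

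Several ideas come from the homogeneous case. The $P(\nu)$ are analogues of dual Demazure modules, and ordering weights by length is the basis of van der Kallen's highest weight structure on representations of a Borel subgroup \cite{vdK}. That structure was brought to bear on exceptional collections in \cite{SvdK}. Mutations of equivariant line bundles on a vector bundle over the flag variety appear in Bezrukavnikov's work \cite{Bez}, and equivariant dual collections appear in \cite{KP}. The stability of $\Asc$ is an analogue of a theorem of Mathieu \cite{Mat}, and one step in its proof follows the commutation rule of Pittie and Ram \cite{PR}. The analogues that we need are all proved below.

\paragraph{Overview of the work.} In \S\ref{sec:prelim} we collect three general lemmas. In \S\ref{sec:coh} we introduce $Y$ and compute its projectors on line bundles. In \S\ref{sec:van} we study the objects $P(\nu)$ and construct the bundles. In \S\ref{sec:full} we show that they generate, and we prove Theorems~\ref{thm:main} and~\ref{thm:flags}.

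\paragraph{Notation.} We work over $\C$. All functors are derived. An \emph{extension} of some objects is a finite iterated extension of them, in some order, with no shifts other than those indicated. An object \emph{generates} a category if it does so under shifts, cones and direct summands.

\section{Exceptional collections and tilting bundles}\label{sec:prelim}

In the first two lemmas we work in a triangulated category whose spaces $\Ext^\bullet$ have finite total dimension. An object $E$ is \emph{exceptional} if $\Ext^\bullet(E,E)=\C$. Exceptional objects $E_1,\dots,E_N$ form an \emph{exceptional collection} if $\Ext^\bullet(E_b,E_a)=0$ for $b>a$. The subcategory $\langle E_1,\dots,E_N\rangle$ is then admissible, so any object can be mutated through it.

\begin{lemma}[\cite{Bon}, \cite{Kap}]\label{lem:dual}
The category $\langle E_1,\dots,E_N\rangle$ contains an exceptional collection $E_N',\dots,E_1'$ with $\Ext^\bullet(E_a,E_a')=\C$ and $\Ext^\bullet(E_a,E'_b)=0$ for $a\neq b$. Every object $F$ of this category is an extension of the objects $\Ext^\bullet(E_a,F)\otimes E_a'$, each taken once. In particular, these conditions determine $E'_b$ up to isomorphism.
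\end{lemma}

The next lemma is a derived form of the universal extension construction \cite{Rin,HP}.

\begin{lemma}\label{lem:univ}
Let $P_1,P_2,\dots$ be exceptional objects with $\Ext^\bullet(P_a,P_b)=0$ for $a<b$. For every $b$ there is an extension $T_b$ of one copy of $P_b$ and of objects $P_a[j]$ with $a<b$, $j\geq0$, such that $\Ext^{>0}(T_b,P_c)=0$ for all $c$.
\end{lemma}

\begin{proof}
Put $F_b=P_b$. For $a=b-1,\dots,1$, use the coevaluation map to define
\[
F_a=\Cone\Big(F_{a+1}\to\bigoplus_{j>0}\Ext^j(F_{a+1},P_a)^*\otimes P_a[j]\Big)[-1].
\]
This step removes the positive part of $\Ext^\bullet(-,P_a)$ and does not change $\Ext^\bullet(-,P_c)$ for $c>a$. Take $T_b=F_1$.
\end{proof}

\begin{lemma}[cf.\ \cite{BF}]\label{lem:gldim}
Let $\cT$ be a tilting bundle on a smooth projective variety $X$ of dimension $d$. If $\Ext^{>0}(\cT,\cT\otimes\omega_X^{-1})=0$, then $A=\End(\cT)$ has global dimension $d$.
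\end{lemma}

\begin{proof}
The algebra $A$ has finite global dimension $g$, and there is an equivalence $\Db(X)\cong\Db(\operatorname{mod}A)$ taking $\cT$ to $A$ \cite{Bon,HVdB}. Since $\Ext_A^g$ is right exact in each variable, $\Ext_A^g(A^*,A)\neq0$. Comparing Serre functors, we see that $A^*$ corresponds to $\cT\otimes\omega_X[d]$. Hence $\Ext^{g-d}(\cT,\cT\otimes\omega_X^{-1})\neq0$, and $g=d$.
\end{proof}

\section{Cohomology on isotropic flag varieties}\label{sec:coh}

\subsection{Realization}

Let $m=n+1$, let $\wV$ be a symplectic space of dimension $2m$, and let $\G=\Sp(\wV)$. Fix $0\neq v\in\wV$ and identify $V$ with $v^\perp$.

For $J\subseteq\{1,\dots,m\}$, let $\mathsf{F}_J$ be the variety of isotropic flags $(U_i)_{i\notin J}$ in $\wV$, where $\dim U_i=i$. Let $k(J)$ be the largest index not in $J$, or $0$ if there is none, and put $U_0=0$. Define
\[
Y_J=\{(U_\bullet,x)\in\mathsf{F}_J\times\wV\mid x\in U_{k(J)}^\perp\},\qquad Y=Y_\emptyset .
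\]
The variety $Y_J$ is a vector bundle over $\mathsf{F}_J$ and is projective over $\wV$. Its fibre $X_J$ over $v$ is an odd symplectic flag variety, and each of these varieties arises in this way. If $J$ is the complement of $\{k\}$, then $X_J=\IGr(k,2n+1)$.

The group $\G$ is transitive on $\wV\setminus0$, so $Y_J$ is smooth over this open set. Base change gives
\begin{equation}\label{eq:bc}
\mathrm{R}\Gamma(X_J,F|_{X_J})\cong\mathrm{R}\Gamma(Y_J,F)\otimes^{\mathrm{L}}_{\C[\wV]}\C_v\qquad\text{for }F\in\Db(Y_J).
\end{equation}

Let $\pi_J\colon Y\to Y_J$ be the forgetful map. It factors through $\pi_j:=\pi_{\{j\}}$ for every $j\in J$. We denote the tautological bundles by $\cU_i$.

\begin{lemma}\label{lem:push}
We have $\pi_{J*}\cO_Y\cong\cO_{Y_J}$.
\end{lemma}

\begin{proof}
First forget $U_m,U_{m-1},\dots,U_{k(J)+1}$, one at a time. At the step that forgets $U_i$, the source is the divisor $\{x\perp U_i\}$ in the projective bundle $\mathbb{P}(\cU_{i-1}^\perp/\cU_{i-1})$ over the target. Its ideal sheaf is the relative $\cO(-1)$, which has zero direct image. So each step pushes $\cO$ to $\cO$. The remaining map is a fibration in products of flag varieties.
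\end{proof}

We work in the equivariant derived category $\Db_\G(Y)$ and write $\rH_\G^\bullet(F)=\rH^\bullet(Y,F)^\G$. Since $\G$ is reductive, $\Ext^\bullet_\G(F,F')=\rH^\bullet_\G(F^*\otimes F')$. Moreover,
\begin{equation}\label{eq:forget}
\rH^i(Y,F)=0\iff\rH^i_\G(M\otimes F)=0\text{ for all finite-dimensional $\G$-modules }M .
\end{equation}
It suffices to take $M=\wV^{\otimes l}$, $l\geq0$, since these contain every irreducible module as a summand.

By Lemma~\ref{lem:push}, the functor $\pi_J^*$ is fully faithful. We say that the objects in its image \emph{descend to} $Y_J$. Put
\[
D_J=\pi_J^*\pi_{J*},\qquad D_i=D_{\{i\}} .
\]
Then $D_JD_j\cong D_J$ for $j\in J$. By the projection formula, $D_J$ commutes with tensoring by any object that descends to $Y_J$, and
\begin{equation}\label{eq:adj}
\rH^\bullet_\G(D_JF\otimes F')\cong\rH^\bullet_\G(F\otimes D_JF').
\end{equation}

\subsection{Line bundles}

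Let $\Lambda=\mathbb{Z}^m$ be the weight lattice of $\G$, with orthonormal basis $\eps_1,\dots,\eps_m$ and Euclidean norm $|\cdot|$. The simple roots and coroots are
\[
\alpha_i=\alpha_i^\vee=\eps_i-\eps_{i+1}\quad(i<m),\qquad\alpha_m=2\eps_m,\qquad\alpha_m^\vee=\eps_m .
\]
Let $\Gamma=\sum_i\mathbb{R}_{\geq0}\alpha_i$; this cone contains every $\eps_i$. Let $\Lambda^+$ be the set of dominant weights, let $\rho=(m,\dots,1)$, and let $W$ be the Weyl group, with simple reflections $s_i$. For $\lambda\in\Lambda$ put
\[
\cL_\lambda=\bigotimes_i(\cU_i/\cU_{i-1})^{-\lambda_i}.
\]
The bundle $\cL_\rho$ is ample relative to the affine variety $\wV$. Hence Serre's theorem gives
\begin{equation}\label{eq:serre}
\rH^i(Y,F\otimes\cL_\lambda)=0\text{ for all }\lambda\in\Lambda^+\quad\Longrightarrow\quad\mathcal{H}^i(F)=0 .
\end{equation}

\begin{lemma}\label{lem:lines}
The space $\Ext^\bullet_\G(\cL_\mu,\cL_\lambda)$ is finite-dimensional. It vanishes unless $\mu-\lambda\in\Gamma$, and it equals $\C$ if $\mu=\lambda$.
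\end{lemma}

\begin{proof}
The variety $Y$ is the total space of $\cU_m$ over $\mathsf{F}_\emptyset$. So the space in question is
\[
\bigoplus_{d\geq0}\rH^\bullet(\mathsf{F}_\emptyset,\cL_{\lambda-\mu}\otimes S^d\cU_m^*)^\G .
\]
These bundles are filtered by the $\cL_{\lambda-\mu+\sigma}$, where each $\sigma\in\mathbb{Z}_{\geq0}^m$ occurs once in total. By the Borel--Bott--Weil theorem, such a factor contributes only when $\mu-\lambda=\sigma+(\rho-w\rho)$ for some $w\in W$. It then contributes $\C[-\ell(w)]$. Both $\sigma$ and $\rho-w\rho$ lie in $\Gamma$, and for $\mu=\lambda$ the only solution is $\sigma=0$, $w=1$.
\end{proof}

Thus any finite set of the $\cL_\lambda$ can be ordered into an exceptional collection. Let $\Csc\subseteq\Db_\G(Y)$ be the triangulated subcategory generated by all of them. It is closed under tensor products and contains the pullback of every homogeneous bundle on $\mathsf{F}_\emptyset$. Put
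\[
\Csc_{\leq r}=\langle\,\cL_\lambda\mid|\lambda|\leq r\,\rangle,\qquad\Csc_{<r}=\langle\,\cL_\lambda\mid|\lambda|<r\,\rangle .
\]
Both subcategories are closed under duals.

\subsection{Demazure functors}

For $i<m$ the map $\pi_i$ is a $\mathbb{P}^1$-bundle, while $\pi_m$ is the blowup of the locus $\{x\in U_{m-1}\}$. To treat the two cases together, let $q\colon\widehat Y\to Y_{\{i\}}$ be the pullback of the $\mathbb{P}^1$-bundle $\mathsf{F}_\emptyset\to\mathsf{F}_{\{i\}}$, and write $\pi_i=q\circ\iota$. For $i<m$ the map $\iota$ is an isomorphism. For $i=m$ it embeds $Y$ as a divisor with ideal sheaf $\cL_{-\eps_m}$.

\begin{lemma}\label{lem:rankone}
Let $\lambda\in\Lambda$ and $c=(\lambda,\alpha_i^\vee)$.
\begin{enumerate}
\item If $c=0$, then $D_i\cL_\lambda\cong\cL_\lambda$.
\item If $c>0$, then $D_i\cL_\lambda$ is an extension of $\cL_\lambda$ and $\cL_{s_i\lambda}$, each taken once, and of objects of $\Csc_{<|\lambda|}$.
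\item If $c<0$, then $D_i\cL_\lambda\in\Csc_{<|\lambda|}$.
\item If $c=-1$, then $D_i\cL_\lambda=0$ for $i<m$, and $D_i\cL_\lambda\cong\cL_{\lambda+\eps_m}$ for $i=m$.
\end{enumerate}
In particular, $D_i$ preserves $\Csc_{\leq r}$ and $\Csc_{<r}$.
\end{lemma}

\begin{proof}
Put $R(\lambda)=\pi_i^*q_*\cL_\lambda$. For $c\geq0$ this is an extension of the $\cL_{\lambda-t\alpha_i}$ with $0\leq t\leq c$. For $c<0$ it is an extension of the $\cL_{\lambda+t\alpha_i}[-1]$ with $0<t<-c$. The interior points of the segment $[\lambda,s_i\lambda]$ are shorter than $\lambda$. For $i<m$ we have $D_i\cL_\lambda=R(\lambda)$, and we are done.

For $i=m$ we have $D_m\cL_\lambda=\Cone(R(\lambda-\eps_m)\to R(\lambda))$. If $c=0$, then $R(\lambda-\eps_m)=0$. Otherwise its weights agree with $\lambda$ except in the last coordinate, which has absolute value at most $|c|-1$. So they are shorter than $\lambda$. For $c=-1$ we get $R(\lambda)=0$ and $R(\lambda-\eps_m)=\cL_{\lambda+\eps_m}[-1]$.
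\end{proof}

\begin{lemma}\label{lem:leibniz}
Let $(\eta,\alpha_i^\vee)=1$ and $F\in\Db_\G(Y)$. Then $\cL_\eta\otimes D_iF$ is an extension of
\[
D_i(\cL_{s_i\eta}\otimes F),\qquad\cL_\eta\otimes F,\qquad\text{and, if }i=m,\quad\cL_{\eta-\eps_m}\otimes F[1].
\]
\end{lemma}

\begin{proof}
On $\widehat Y$ there is an exact sequence $0\to\cL_{s_i\eta}\to q^*q_*\cL_\eta\to\cL_\eta\to0$. Hence the relative diagonal of $q$ has ideal sheaf $\cL_{-\eta}\boxtimes\cL_{s_i\eta}$. This gives a triangle
\[
q^*q_*(\cL_{s_i\eta}\otimes\iota_*F)\to\cL_\eta\otimes q^*q_*\iota_*F\to\cL_\eta\otimes\iota_*F .
\]
Apply $\iota^*$. If $i=m$, use also the triangle $\cL_{-\eps_m}\otimes F[1]\to\iota^*\iota_*F\to F$.
\end{proof}

\section{Vanishing}\label{sec:van}

\subsection{The objects $P(\nu)$}

We apply Lemma~\ref{lem:dual} to the line bundles whose weights lie in a ball, and keep the dual objects indexed by the boundary sphere.

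\begin{defn}
For $\nu\in\Lambda$, let $P(\nu)$ be the unique object of $\Csc_{\leq|\nu|}$ such that, for all $|\mu|\leq|\nu|$,
\begin{equation}\label{eq:P}
\rH^\bullet_\G(P(\nu)\otimes\cL_\mu)=\Ext^\bullet_\G(\cL_{-\mu},P(\nu))=\begin{cases}\C&\text{if }\mu=-\nu,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{defn}

\begin{lemma}\label{lem:order}
The objects $P(\nu)$ are exceptional, and those with $|\nu|\leq r$ generate $\Csc_{\leq r}$ as a triangulated category. There is an enumeration $\nu_1,\nu_2,\dots$ of $\Lambda$ by nondecreasing norm such that $\Ext_\G^\bullet(P(\nu_a),P(\nu_b))=0$ for $a<b$.
\end{lemma}

\begin{proof}
The $P(\nu)$ with $|\nu|=r$ belong to one exceptional collection, and they are right orthogonal to $\Csc_{<r}$. This gives the enumeration. By Lemma~\ref{lem:dual}, they generate the whole right orthogonal to $\Csc_{<r}$ in $\Csc_{\leq r}$. Generation follows by induction on the norm.
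\end{proof}

We fix such an enumeration.

\begin{proposition}\label{prop:fold}
If $\lambda$ is dominant, then $P(\lambda)\cong\cL_\lambda$. For any $\nu\in\Lambda$,
\[
D_iP(\nu)\cong\begin{cases}P(s_i\nu)&\text{if }(\nu,\alpha_i^\vee)\geq0,\\P(\nu)&\text{if }(\nu,\alpha_i^\vee)\leq0.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $\lambda$ be dominant, and suppose $\Ext^\bullet_\G(\cL_\mu,\cL_\lambda)\neq0$ with $\mu\neq\lambda$. Then $(\lambda,\mu-\lambda)\geq0$ by Lemma~\ref{lem:lines}, so $|\mu|>|\lambda|$. Hence $\cL_\lambda$ satisfies \eqref{eq:P}.

For the second claim, note that $D_iP(\nu)\in\Csc_{\leq|\nu|}$. By \eqref{eq:adj},
\[
\rH^\bullet_\G(D_iP(\nu)\otimes\cL_\mu)\cong\rH^\bullet_\G(P(\nu)\otimes D_i\cL_\mu).
\]
Let $|\mu|\leq|\nu|$. By Lemma~\ref{lem:rankone} and \eqref{eq:P}, the right side is $\C$ if $(\mu,\alpha_i^\vee)\geq0$ and $-\nu\in\{\mu,s_i\mu\}$, and is zero otherwise. This is condition \eqref{eq:P} for the weight in the statement.
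\end{proof}

Recall the Demazure product $*$ on $W$. It is the associative product for which $s_i*w$ is the longer of $w$ and $s_iw$. The monoid $(W,*)$ is presented by the braid relations and the relations $s_i*s_i=s_i$. Proposition~\ref{prop:fold} says that
\begin{equation}\label{eq:hecke}
D_iP(w\lambda)\cong P((s_i*w)\lambda)\qquad\text{for }w\in W,\ \lambda\in\Lambda^+ .
\end{equation}
In particular, every $P(\nu)$ is obtained from a dominant line bundle by the functors $D_i$.

\subsection{Descent}

Let $W_J\subseteq W$ be generated by the $s_j$ with $j\in J$, and let
\[
\Lambda_J=\{\nu\in\Lambda\mid(\nu,\alpha_j^\vee)\leq0\text{ for all }j\in J\}.
\]

\begin{proposition}\label{prop:descent}
We have $D_JP(\nu)\cong P(\nu')$, where $\nu'$ is the unique element of $W_J\nu\cap\Lambda_J$. Consequently, the objects $P(\nu)$ with $\nu\in\Lambda_J$ descend to $Y_J$, and they generate the triangulated category of all objects of $\Csc$ that descend to $Y_J$.
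\end{proposition}

\begin{proof}
Since $D_JD_j\cong D_J$ for $j\in J$, Proposition~\ref{prop:fold} reduces the first claim to the case $\nu\in\Lambda_J$. Let $K=\Cone(D_JP(\nu)\to P(\nu))$. Then $\pi_{J*}K=0$. Also $K\cong D_jK$ for each $j\in J$, because both terms of the cone descend to $Y_{\{j\}}$. We show that $\rH_\G^\bullet(K\otimes\cL_\mu)=0$, by induction on $|\mu|$.

If $(\mu,\alpha_j^\vee)<0$ for some $j\in J$, this follows from \eqref{eq:adj} and Lemma~\ref{lem:rankone}(3). Otherwise $\mu$ is the highest weight of an irreducible homogeneous bundle $\mathcal{E}$ on $\mathsf{F}_J$. Since $\pi_{J*}K=0$, we have $\rH_\G^\bullet(K\otimes\mathcal{E})=0$. The pullback of $\mathcal{E}$ to $Y$ is filtered by line bundles, with $\cL_\mu$ occurring once. Each of its other weights is either shorter than $\mu$, or lies in $W_J\mu$ and falls under the first case. This completes the induction.

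Every $M\otimes\cL_\mu$ lies in $\Csc$, so \eqref{eq:forget} and \eqref{eq:serre} give $K=0$. The last claim follows by applying $D_J$ to the generators in Lemma~\ref{lem:order}.
\end{proof}

\begin{corollary}\label{cor:braid}
For $F\in\Csc$, the isomorphism class of $D_{i_1}\cdots D_{i_l}F$ depends only on $w=s_{i_1}*\dots*s_{i_l}$. We denote it by $D_wF$.
\end{corollary}

\begin{proof}
We have $D_i^2\cong D_i$, so it remains to check the braid relations. Let $J=\{i,j\}$, and let $D$ be the composition given by either reduced word for the longest element of $W_J$. By \eqref{eq:hecke} and Proposition~\ref{prop:descent}, every $DP(\nu)$ descends to $Y_J$. Hence so does $DF$, and $DF\cong D_JDF\cong D_JF$.
\end{proof}

\subsection{Tensor products}

\begin{defn}
Let $\Asc\subset\Csc$ be the smallest full subcategory that contains $P(\nu)[j]$ for all $\nu\in\Lambda$ and $j\geq0$, and is closed under extensions and direct summands.
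\end{defn}

An exact functor preserves $\Asc$ as soon as it sends each $P(\nu)$ into $\Asc$. In particular, the functors $D_i$ preserve $\Asc$.

For $\lambda\in\Lambda^+$, let $N(\lambda)$ be the set of dominant weights of the form $\lambda\pm\eps_i$, together with $\lambda$ itself if $\lambda_m=0$.

\begin{proposition}\label{prop:pieri}
For $\lambda\in\Lambda^+$, the bundle $\wV\otimes\cL_\lambda$ is an extension of objects $P(y\lambda')$, with exactly one factor for each $\lambda'\in N(\lambda)$ and with $y\in W$ depending on $\lambda'$. Consequently, $M\otimes\Asc\subseteq\Asc$ for every finite-dimensional $\G$-module $M$.
\end{proposition}

\begin{proof}
Split $\{1,\dots,m\}$ into the maximal intervals $[a,b]$ on which $\lambda_i$ is constant. The subbundles $\cU_i$ and $\cU_i^\perp$ give a filtration of $\wV\otimes\cO$. An interval with $\lambda_a>0$ contributes the factors $\cU_b/\cU_{a-1}$ and $(\cU_b/\cU_{a-1})^*$. The interval with $\lambda_a=0$, if there is one, contributes $\cU_{a-1}^\perp/\cU_{a-1}$. All functors $D_j$ used below satisfy $(\lambda,\alpha_j^\vee)=0$, so they commute with tensoring by $\cL_\lambda$.

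For $a\leq j<b$ consider the exact sequences
\begin{gather}
0\to\cL_{\eps_{j+1}}\to(\cU_{j+1}/\cU_{a-1})^*\to(\cU_j/\cU_{a-1})^*\to0,\label{eq:up}\\
0\to\cL_{-\eps_j}\to\mathcal{B}/\cU_{j-1}\to\mathcal{B}/\cU_j\to0,\label{eq:down}
\end{gather}
where $\mathcal{B}=\cU_b$ or $\mathcal{B}=\cU_{a-1}^\perp$. In both, $D_j$ kills the left term and fixes the middle term. So it sends the right term to the middle one. Therefore
\[
\cL_\lambda\otimes(\cU_b/\cU_{a-1})^*\cong D_{b-1}\cdots D_a\cL_{\lambda+\eps_a},\qquad
\cL_\lambda\otimes\cU_b/\cU_{a-1}\cong D_a\cdots D_{b-1}\cL_{\lambda-\eps_b}.
\]
If $\lambda_a>0$, both $\lambda+\eps_a$ and $\lambda-\eps_b$ are dominant, and \eqref{eq:hecke} applies.

Suppose $\lambda_a=0$, so that $b=m$. Tensor the sequence
\[
0\to\cL_{-\eps_m}\to\cU_{a-1}^\perp/\cU_{m-1}\to(\cU_m/\cU_{a-1})^*\to0
\]
with $\cL_\lambda$ and apply $D_a\cdots D_m$. The functor $D_m$ fixes the middle term, and $D_m\cL_{-\eps_m}\cong\cO$. Using \eqref{eq:down}, we obtain a triangle
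\[
\cL_\lambda\to\cL_\lambda\otimes\cU_{a-1}^\perp/\cU_{a-1}\to D_a\cdots D_mD_{m-1}\cdots D_a\cL_{\lambda+\eps_a}.
\]
The dominant weights that have appeared are exactly the elements of $N(\lambda)$, which proves the first claim.

Now $\wV\otimes P(w\lambda)\cong D_w(\wV\otimes\cL_\lambda)$ lies in $\Asc$. So tensoring by $\wV$ preserves $\Asc$. The second claim follows by passing to summands of tensor powers.
\end{proof}

The next proposition is needed only for the twists by $\Sigma^\gamma\cU^*$ in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:nef}
We have $\cL_{\eps_1}\otimes\Asc\subseteq\Asc$. If $J$ is the complement of $\{k\}$ and $F\in\Asc$ descends to $Y_J$, then $\Sigma^\gamma\cU_k^*\otimes F\in\Asc$ for every Young diagram $\gamma$.
\end{proposition}

\begin{proof}
Put
\[
(\eta_1,\dots,\eta_{2m})=(\eps_1,\dots,\eps_m,-\eps_m,\dots,-\eps_1),\qquad
(i_1,\dots,i_{2m-1})=(1,\dots,m,\dots,1).
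\]
Then $\eta_{t+1}=s_{i_t}\eta_t$. The number $(\eta_t,\alpha_i^\vee)$ is $1$ for $i=i_t$, is $-1$ for $i=i_{t-1}$, and is $0$ otherwise. The word $u_t=s_{i_1}\cdots s_{i_{t-1}}$ is reduced. It sends $\eta_t$ to $\eps_1$, and it sends the basis vectors orthogonal to $\eta_t$, in order, to $\eps_2,\dots,\eps_m$. Define
\[
\Phi_t(F)=D_{u_t}(\cL_{\eta_t}\otimes F),\qquad1\leq t\leq2m .
\]
Call $F\in\Asc$ \emph{good} if $\Phi_t(F)\in\Asc$ for all $t$. Since $\Phi_1=\cL_{\eps_1}\otimes-$, it suffices to show that dominant line bundles are good and that each $D_i$ preserves good objects.

Let $\lambda\in\Lambda^+$. If $\lambda+\eta_t$ is dominant, then $\Phi_t(\cL_\lambda)\in\Asc$. If it is not, then $t>1$ and $(\lambda+\eta_t,\alpha_{i_{t-1}}^\vee)=-1$. By Lemma~\ref{lem:rankone}(4), the object $D_{i_{t-1}}\cL_{\lambda+\eta_t}$ is $0$ or $\cL_\lambda$. So again $\Phi_t(\cL_\lambda)\in\Asc$.

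Now let $F$ be good and put $c=(\eta_t,\alpha_i^\vee)$. There are three cases.
\begin{itemize}
\item If $c=0$, then $u_t\alpha_i$ is a simple root $\alpha_{i'}$. Thus $u_ts_i=s_{i'}u_t$ is longer than $u_t$. Since $D_i$ commutes with tensoring by $\cL_{\eta_t}$, Corollary~\ref{cor:braid} gives $\Phi_t(D_iF)\cong D_{i'}\Phi_t(F)$.
\item If $c=-1$, then $i=i_{t-1}$ and $\Phi_t(D_iF)\cong D_{u_{t-1}}(D_i\cL_{\eta_t}\otimes D_iF)$. Here $D_i\cL_{\eta_t}$ is $0$ or $\cO$.
\item If $c=1$, then $i=i_t$. By Lemma~\ref{lem:leibniz}, the object $\Phi_t(D_iF)$ is an extension of $\Phi_{t+1}(F)$, of $\Phi_t(F)$ and, if $i=m$, of $D_{u_t}F[1]$.
\end{itemize}
In each case $\Phi_t(D_iF)\in\Asc$. This proves the first claim.

If $F\in\Asc$ descends to $Y_J$, then \eqref{eq:up} gives $\cU_k^*\otimes F\cong D_{k-1}\cdots D_1(\cL_{\eps_1}\otimes F)$. This object lies in $\Asc$ and again descends to $Y_J$. Iterate, and use that $\Sigma^\gamma\cU_k^*$ is a summand of a tensor power of $\cU_k^*$.
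\end{proof}

\subsection{The bundles $T(\nu)$}

Fix $J$. Apply Lemma~\ref{lem:univ} to the objects $P(\nu)$ with $\nu\in\Lambda_J$, in the order of Lemma~\ref{lem:order}. Denote the resulting objects by $T(\nu)$. They lie in $\Asc$ and descend to $Y_J$.

\begin{theorem}\label{thm:T}
For every $\nu\in\Lambda_J$, the object $T(\nu)$ is a vector bundle, and the nonequivariant groups $\Ext_Y^{>0}(T(\nu),F)$ vanish for all $F\in\Asc$.
\end{theorem}

\begin{proof}
Write $T=T(\nu)$. Since $T$ descends to $Y_J$, adjunction gives $\Ext^\bullet_\G(T,P(\mu))\cong\Ext^\bullet_\G(T,D_JP(\mu))$ for every $\mu\in\Lambda$. This vanishes in positive degrees by Proposition~\ref{prop:descent} and Lemma~\ref{lem:univ}. Hence $\Ext_\G^{>0}(T,F)=0$ for all $F\in\Asc$. By Proposition~\ref{prop:pieri} we may replace $F$ by $M\otimes F$, and \eqref{eq:forget} gives the nonequivariant vanishing.

Taking $F=\cL_\lambda$ with $\lambda\in\Lambda^+$ and using \eqref{eq:serre}, we get $\mathcal{H}^{>0}(T^*)=0$.

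Next we claim that $\rH_\G^{>0}(F\otimes\cL_\lambda)=0$ for $F\in\Asc$ and $\lambda\in\Lambda^+$. It is enough to take $F=P(\mu)$. If $|\lambda|\leq|\mu|$, the claim is part of \eqref{eq:P}. Otherwise $P(\mu)^*\in\Csc_{<|\lambda|}$, and
\[
\rH^\bullet_\G(P(\mu)\otimes\cL_\lambda)=\Ext^\bullet_\G(P(\mu)^*,P(\lambda))=0 .
\]
Applying the claim to $F=M\otimes T$ and using \eqref{eq:forget} and \eqref{eq:serre}, we get $\mathcal{H}^{>0}(T)=0$.

So at every point of $Y$ the derived fibre of $T$ and its dual both lie in degrees $\leq0$. All derived fibres are therefore concentrated in degree $0$, which means that $T$ is a vector bundle.
\end{proof}

\begin{remark}
In contrast with Demazure modules, the $P(\nu)$ need not be vector bundles. For $1\leq k<m$, the proof of Proposition~\ref{prop:pieri} shows that $P(-\eps_{k+1})$ is the cone of the section $x\colon\cO\to\wV/\cU_k$. It fails to be locally free where $x\in U_k$. Its extension by $P(0)=\cO$ is the bundle $\wV/\cU_k$.
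\end{remark}

\section{Fullness}\label{sec:full}

Let $X=X_J$. If $F=\pi_J^*F'$, we write $F_X$ for $F'|_X$. Since $\pi_J$ is surjective, $T(\nu)_X$ is a vector bundle. Let $F\in\Asc$ descend to $Y_J$. By Lemma~\ref{lem:push}, the vanishing in Theorem~\ref{thm:T} holds on $Y_J$ as well. The tensor product in \eqref{eq:bc} is right exact, so
\begin{equation}\label{eq:onX}
\Ext_X^{>0}(T(\nu)_X,F_X)=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:flags}]
Choose $\lambda$ such that $\cL_\lambda$ comes from a very ample line bundle on $\mathsf{F}_J$. By construction, the $T(\nu)$ generate the same triangulated category as the $P(\nu)$ with $\nu\in\Lambda_J$. By Proposition~\ref{prop:descent}, this category contains every $\cL_{t\lambda}$. So there is a finite set $S\subset\Lambda_J$ such that the $T(\nu)$ with $\nu\in S$ generate a category containing $\cL_{t\lambda}$ for $0\leq t\leq\dim X$. Put
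\[
\cT=\bigoplus_{\nu\in S}T(\nu)_X .
\]
The sum of $\dim X+1$ consecutive powers of a very ample line bundle generates $\Db(X)$ \cite[Theorem~4]{Orl}. Hence $\cT$ generates $\Db(X)$. Finally, $\Ext^{>0}(\cT,\cT)=0$ by \eqref{eq:onX}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J$ be the complement of $\{k\}$, and take the bundle $\cT$ just constructed. By Proposition~\ref{prop:nef}, we may apply \eqref{eq:onX} to $F=\Sigma^\gamma\cU_k^*\otimes T(\nu')$. This gives the required vanishing.

The variety $X$ is the zero locus of a regular section of $\cU^*$ on $\IGr(k,2n+2)$. By adjunction $\omega_X^{-1}\cong\cO(2n+2-k)$, which is $\Sigma^\gamma\cU^*$ for a rectangular diagram $\gamma$. Lemma~\ref{lem:gldim} now shows that $\End(\cT)$ has global dimension $\dim X$.
\end{proof}

\appendix

\section{Exceptional collections on odd symplectic flag varieties}\label{app}

Here we deduce Conjecture~\ref{conj} from the results of \S\ref{sec:van}. As in \cite{SvdK}, the objects are attached to Steinberg's weights \cite{St}.

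\begin{proposition}
The variety $X=X_J$ has a full exceptional collection.
\end{proposition}

\begin{proof}
The \emph{label} of $\nu\in\Lambda$ is the longest $w\in W$ with $\nu\in w\Lambda^+$. Let $e_w$ be the sum of the fundamental weights $\eps_1+\dots+\eps_i$ over those $i$ for which $\ell(ws_i)>\ell(w)$. The weights with label $w$ are the $w\lambda$ with $\lambda\in e_w+\Lambda^+$, and $we_w$ is strictly the shortest of them. A weight lies in $\Lambda_J$ if and only if its label satisfies $s_j*w=w$ for all $j\in J$. List these labels as $w_1,\dots,w_N$ by nonincreasing length. Let $\Dsc_t$ be the triangulated category generated by the $P(\nu)$ with label among $w_1,\dots,w_t$.

\emph{Step 1: tensor products.} Fix $t$, and write $w=w_t$ and $e=e_w$. Let $\lambda\in e+\Lambda^+$. By Proposition~\ref{prop:pieri}, the object $\wV\otimes P(w\lambda)\cong D_w(\wV\otimes\cL_\lambda)$ is an extension of objects $P((w*y)\lambda')$, one for each $\lambda'\in N(\lambda)$. Each has a label of the form $w*y'$, which is either $w$ or a longer element of our list. Hence every $\Dsc_t$ is stable under tensoring by $\wV$.

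Let $c_l$ be the number of sequences $0=\lambda^0,\lambda^1,\dots,\lambda^l=0$ with $\lambda^{i+1}\in N(\lambda^i)$. If $\lambda,\lambda'\in e+\Lambda^+$ and $\lambda'\in N(\lambda)$, then $\lambda'-e\in N(\lambda-e)$. So $\wV^{\otimes l}\otimes P(we)$ is an extension of objects of $\Dsc_{t-1}$ and of objects $P(\nu)$ with label $w$, among which $P(we)$ occurs at most $c_l$ times. Likewise, $P(0)=\cO$ occurs exactly $c_l$ times in $\wV^{\otimes l}\otimes\cO$. By \eqref{eq:P} and Lemma~\ref{lem:push},
\begin{equation}\label{eq:count}
c_l=\dim\big(\wV^{\otimes l}\otimes\C[\wV]\big)^\G .
\end{equation}

\emph{Step 2: exceptionality.} Let $E_t$ be the right mutation of $P(we)$ through those generators $P(\nu)$ of $\Dsc_{t-1}$ that precede it in the enumeration of Lemma~\ref{lem:order}. Thus $E_t$ is left orthogonal to these objects, and there is a map $E_t\to P(we)$ whose cone lies in the category they generate. By Lemma~\ref{lem:order}, we have $\Ext_\G^\bullet(E_t,\Dsc_{t-1})=0$. For $\nu$ with label $w$, the same lemma shows that $\Ext^\bullet_\G(E_t,P(\nu))$ is $\C$ if $\nu=we$ and zero otherwise.

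Step 1 and \eqref{eq:forget} give $\Ext^\bullet_Y(E_t,\Dsc_{t-1})=0$. They also show that the algebra
\[
R=\Ext_Y^\bullet(E_t,E_t)\cong\Ext^\bullet_Y(E_t,P(we))
\]
is concentrated in degree $0$, with $\dim(\wV^{\otimes l}\otimes R)^\G\leq c_l$ for all $l$. If the structure map $\C[\wV]\to R$ is injective, it is bijective by \eqref{eq:count}. Otherwise its kernel is a nonzero $\G$-stable ideal, so $R$ is supported at the origin. By \eqref{eq:bc}, the object $(E_t)_X$ is exceptional in the first case and zero in the second. Also $\Ext^\bullet((E_t)_X,(E_s)_X)=0$ for $s<t$. So the nonzero $(E_t)_X$ form an exceptional collection.

\emph{Step 3: fullness.} Let $\Gsc$ consist of the objects $F\in\Csc$ that descend to $Y_J$ and for which $F_X$ lies in the category generated by this collection. It is triangulated and stable under tensoring by $\G$-modules. As in \S\ref{sec:full}, it suffices to prove $P(\nu)\in\Gsc$ for all $\nu\in\Lambda_J$. We use induction along the enumeration. Write $\nu=w(e+\mu)$ with $w=w_t$, $e=e_w$ and $\mu\in\Lambda^+$. If $\mu=0$, the claim follows from the definition of $E_t$.

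Suppose $\mu\neq0$, and let $M$ be the irreducible module of highest weight $\mu$. By induction, $\Gsc$ contains $D_w\Csc_{<|\nu|}$ and $M\otimes P(we)\cong D_w(M\otimes\cL_e)$. The latter object is an extension of the $D_w\cL_{e+\eta}$, where $\eta$ runs over the weights of $M$. The weight $\eta=\mu$ occurs once and gives $P(\nu)$. We check that all other factors lie in $D_w\Csc_{<|\nu|}$.

This is clear if $|e+\eta|<|e+\mu|$. Otherwise $|\eta|=|\mu|$ and $(e,\mu-\eta)=0$. Then $\mu-\eta$ is a nonnegative combination of simple roots orthogonal to $e$, and $(\eta,\mu-\eta)<0$. So one of these roots $\alpha_i$ satisfies $(e+\eta,\alpha_i^\vee)<0$. For this root $w*s_i=w$. Therefore $D_w\cL_{e+\eta}\cong D_wD_i\cL_{e+\eta}$, which lies in $D_w\Csc_{<|\nu|}$ by Lemma~\ref{lem:rankone}(3).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} M.~Ballard, D.~Favero, \emph{Hochschild dimensions of tilting objects}, Int. Math. Res. Not. (2012).
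\bibitem{Bei} A.~Beilinson, \emph{Coherent sheaves on $\mathbb{P}^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).
\bibitem{Bez} R.~Bezrukavnikov, \emph{Cohomology of tilting modules over quantum groups and $t$-structures on derived categories of coherent sheaves}, Invent. Math. 166 (2006).
\bibitem{Bon} A.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR Izv. 34 (1990).
\bibitem{Cat} W.~Cattani, \emph{On the derived category of $\IGr(3,9)$}, arXiv:2305.06867.
\bibitem{Dub} B.~Dubrovin, \emph{Geometry and analytic theory of Frobenius manifolds}, Proc. ICM, Berlin, 1998.
\bibitem{Fon1} A.~Fonarev, \emph{On the bounded derived category of $\IGr(3,7)$}, arXiv:1804.06946.
\bibitem{Fon2} A.~Fonarev, \emph{Derived categories of Grassmannians: a survey}, arXiv:2407.07455.
\bibitem{GPPS} R.~Gonzales, C.~Pech, N.~Perrin, A.~Samokhin, \emph{Geometry of horospherical varieties of Picard rank one}, arXiv:1803.05063.
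\bibitem{GN} L.~Guseva, A.~Novikov, \emph{Full exceptional collections on the isotropic Grassmannians}, arXiv:2505.13005.
\bibitem{HP} L.~Hille, M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014).
\bibitem{HVdB} L.~Hille, M.~Van den Bergh, \emph{Fourier--Mukai transforms}, in: Handbook of Tilting Theory, Cambridge Univ. Press, 2007.
\bibitem{vdK} W.~van der Kallen, \emph{Longest weight vectors and excellent filtrations}, Math. Z. 201 (1989).
\bibitem{Kap} M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).
\bibitem{Kuz} A.~Kuznetsov, \emph{Exceptional collections for Grassmannians of isotropic lines}, arXiv:math/0512013.
\bibitem{KP} A.~Kuznetsov, A.~Polishchuk, \emph{Exceptional collections on isotropic Grassmannians}, arXiv:1110.5607.
\bibitem{KS} A.~Kuznetsov, M.~Smirnov, \emph{Residual categories for (co)adjoint Grassmannians of classical types}, Compos. Math. 157 (2021).
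\bibitem{Mat} O.~Mathieu, \emph{Filtrations of $B$-modules}, Duke Math. J. 59 (1989).
\bibitem{Mih} I.~Mihai, \emph{Odd symplectic flag manifolds}, Transform. Groups 12 (2007).
\bibitem{Orl} D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. 9 (2009).
\bibitem{Pas} B.~Pasquier, \emph{On some smooth projective two-orbit varieties with Picard number 1}, Math. Ann. 344 (2009).
\bibitem{Pech} C.~Pech, \emph{Quantum cohomology of the odd symplectic Grassmannian of lines}, J. Algebra 375 (2013).
\bibitem{PR} H.~Pittie, A.~Ram, \emph{A Pieri--Chevalley formula in the K-theory of a $G/B$-bundle}, Electron. Res. Announc. Amer. Math. Soc. 5 (1999).
\bibitem{Rin} C.~M.~Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. 208 (1991).
\bibitem{SvdK} A.~Samokhin, W.~van der Kallen, \emph{Highest weight category structures on $\mathrm{rep}(B)$ and full exceptional collections on generalized flag varieties over $\mathbb{Z}$}, arXiv:2407.13653.
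\bibitem{St} R.~Steinberg, \emph{On a theorem of Pittie}, Topology 14 (1975).
\end{thebibliography}

\end{document}
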